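\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\def\E{\mathbb{E}} \def\P{\mathbb{P}} \def\Q{\mathbb{Q}}
\def\R{\mathbb{R}} \def\H{\mathbb{H}}
\def\Fc{\mathcal{F}} \def\Ec{\mathcal{E}} \def\Tf{\mathfrak{T}}
\def\bZ{\mathbf{Z}} \def\sZ{\mathsf{Z}}
\def\d{\mathrm{d}} \def\1{\mathbf{1}} \def\eps{\varepsilon}
\def\osc{\mathrm{osc}} \def\BMO{\mathrm{BMO}}

\title{Type--I backward stochastic Volterra integral equations\\ and the geometry of time--inconsistent preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

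\begin{document}
\maketitle

\begin{abstract}
We determine which spaces of preferences guarantee an equilibrium in non--Markovian time--inconsistent drift control. Let the tastes of the successive selves follow a continuous random flow in a separable Banach space $F$. Every bounded problem with a Lipschitz best response has an equilibrium if and only if $F$ has martingale type $2$, and the equilibrium is then unique. Existence comes from a global well--posedness theorem for the associated backward stochastic Volterra integral equation, whose generator contains the diagonal of $Z$. It requires no differentiability in the Volterra parameter and no smallness, and it covers Borel discount functions as well as preferences that depend on the current state or on its history. For $C^\beta$ dependence on an $n$--dimensional state the threshold is $\beta=\min(n,2)/2$: above it there is exactly one equilibrium, and below it there may be none.
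\end{abstract}

\section{Introduction}

This paper asks when an agent whose preferences change over time has a plan that she will follow. The agent controls the drift $b_r(\alpha_r)$ of a Brownian motion $W$, and her self of date $s$ ranks strategies according to
\begin{equation}\label{eq:J}
J_s(\alpha):=\E^\alpha_s\big[R^\alpha(s)\big],\qquad R^\alpha(s):=\xi(s)+\int_s^T f_r(s,\alpha_r)\,\d r .
\end{equation}
All the data are random. Their dependence on $s$ may come from discounting, from a reference point tied to the state or to its past, or from a random change of taste. Following Strotz \cite{S}, Ekeland and Lazrak \cite{EL} and Bj\"ork, Khapko and Murgoci \cite{BKM}, an \emph{equilibrium} is a strategy from which no self gains, at first order, by a short deviation. Wang and Yong \cite{WY} and Hern\'andez and Possama\"i \cite{HP1} found that equilibria are governed by a type--I backward stochastic Volterra integral equation (BSVIE, for short). Writing $a^\star$ for the maximiser of the Hamiltonian, it reads
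\begin{equation}\label{eq:bsvie}
Y^s_t=\xi(s)+\int_t^T\Big(f_r\big(s,a^\star_r(Z^r_r)\big)+b_r\big(a^\star_r(Z^r_r)\big)\cdot Z^s_r\Big)\d r-\int_t^T Z^s_r\cdot\d W_r,\quad 0\le s\le t\le T.
\end{equation}
There are two obstacles to solving it. Each $Z^s$ is defined only almost everywhere, so the diagonal $Z^r_r$ has no meaning \emph{a priori}. Moreover, the product in the generator is not globally Lipschitz.

\medskip
In Markovian models parabolic regularity removes both obstacles, see Yong \cite{Y} and \cite{WY}, and for recent progress Wang, Yu, Zhang and Zhou \cite{WYZZ} and \cite{FN}. The non--Markovian results known to us all differentiate the data with respect to $s$. This is how the diagonal is constructed by Hamaguchi \cite{Ha} and in \cite{HP1}. It is also the basis of the well--posedness theory of Hern\'andez and Possama\"i \cite{HP2}, which is our starting point, of its extension to quadratic generators by Hern\'andez \cite{He}, and of the results of Lei and Pun \cite{LP} for data with bounded Malliavin derivatives. Differentiability in $s$ excludes a basic source of inconsistency, namely rewards $\xi(s)=\Phi(X_s)$ that depend on the current value of a diffusion. For these, Possama\"i and Rodriguez Polo \cite{PR} recently derived a dynamic programming principle and a BSDE characterisation in the Markovian case. We know of no result that says what is really needed for an equilibrium to exist.

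\medskip
We show that the answer is geometric. Write the reward of self $s$ as a pairing $\langle\Theta_s,\eta\rangle$ between her \emph{taste} $\Theta_s$, which lies in a Banach space $F$, and an \emph{outcome} $\eta\in F^*$. Our results are the following.
\begin{itemize}
\item If the rewards can be written in this way, with a continuous flow of tastes in a space of martingale type $2$, then \eqref{eq:bsvie} is well--posed on every horizon and there is exactly one equilibrium (Theorems \ref{thm:wp} and \ref{thm:eq}). The modulus of continuity is arbitrary.
\item In \emph{every} separable Banach space that is not of martingale type $2$, some bounded problem with continuous tastes has no equilibrium (Theorem \ref{thm:geometry}).
\item For rewards of class $C^\beta$ in the current value of an $n$--dimensional state, there is a unique equilibrium if $\beta>\min(n,2)/2$, and there may be none if $\beta<\min(n,2)/2$ (Theorem \ref{thm:state}). The threshold does not grow with the dimension, and any exponent $\beta>1$ suffices even for dependence on the whole history (Theorem \ref{thm:history}).
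\end{itemize}
We work with drift control and bounded data, and we leave the endpoint $\beta=\min(n,2)/2$ open. We do not treat the multidimensional generators, nonlinear in $Z^s$, of \cite{HP2,He,LP}.

\medskip
Several ideas are borrowed. The Banach space theory is due to Pisier \cite{P1,P2}. Our definition of the diagonal is an integrated form of the one in \cite{Ha}. Lifting a Volterra equation to an infinite dimensional space is familiar for forward equations \cite{CT}, and factorising through a Hilbert space is a classical way of integrating against orthogonal projections \cite{BS}. We also use the continuation method of Hu and Peng \cite{HuP} and the controlled paths of Gubinelli \cite{G}.

\medskip
Section \ref{sec:prelim} fixes the setting. Section \ref{sec:bsvie} states the well--posedness theorem, and Section \ref{sec:control} the results on equilibria. The analysis of the BSVIE is carried out in Section \ref{sec:analysis}, and that of the counterexamples in Section \ref{sec:counter}.

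\section{Preliminaries}\label{sec:prelim}

{\bf Notations:} $|\cdot|$ is the norm of the space at hand, and $\langle\cdot,\cdot\rangle$ the duality between a real Banach space and its dual. Banach--valued random variables are strongly measurable. We write $\delta\varphi:=\varphi-\tilde\varphi$. For a path $\psi$, $\osc_h\psi$ is the supremum of $|\psi_u-\psi_v|$ over all $u,v$ in its domain with $|u-v|\le h$. The constant $C$ may change from line to line, and never depends on the strategies or on the times under consideration.

\subsection{The stochastic basis and the strategies}

Let $W$ be a $d$--dimensional Brownian motion on $[0,T]$ with augmented filtration $(\Fc_t)$, and let $\E_t:=\E[\,\cdot\,|\Fc_t]$. Processes that agree $\d t\otimes\d\P$--a.e.\ are identified. A \emph{flow} is an adapted process with continuous paths in a Banach space.

A \emph{strategy} is a predictable process with values in a closed set $A\subseteq\R^k$. The data $b_r(a)\in\R^d$, $f_r(s,a)\in\R$ and $\xi(s)\in\R$ are jointly measurable, and are respectively $\Fc_r$--, $\Fc_{r\vee s}$-- and $\Fc_T$--measurable. The drift $b$ is bounded. A strategy $\alpha$ acts through the Girsanov measure $\P^\alpha$ under which $W^\alpha:=W-\int_0^\cdot b_r(\alpha_r)\d r$ is a Brownian motion. Any functional of $W$ can serve as the controlled state.

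\subsection{Spaces, norms and known inequalities}

For a random variable $\zeta$ and a predictable process $Z$, set
\[
\|\zeta\|_{m,t}:=\big(\E_t|\zeta|^m\big)^{1/m},\qquad
\|Z\|_{\H^m,t}:=\Big\|\Big(\int_t^T|Z_r|^2\d r\Big)^{1/2}\Big\|_{m,t},\qquad
\|Z\|_{*,t}:=\sup_{u\in[t,T]}\big\|\,\|Z\|_{\H^2,u}\big\|_{L^\infty}.
\]
$\H^2$ is the space of square--integrable predictable processes, and $\BMO$ is the Banach space with norm $\|\cdot\|_*:=\|\cdot\|_{*,0}$. We use the following facts from Kazamaki \cite[Chapters 2 and 3]{K}. First, the energy inequalities give
\begin{equation}\label{eq:energy}
\|Z\|_{\H^m,t}\le C_m\|Z\|_{*,t},\qquad m<\infty.
\end{equation}
Second, let $\|\gamma\|_*\le R$. Then the stochastic exponential of $\int\gamma\cdot\d W$ defines a probability $\Q$, and the BMO norms under $\P$ and $\Q$ are equivalent. Moreover $\E^\Q_t|\zeta|\le C(\E_t|\zeta|^q)^{1/q}$ for some finite $q$, and the same holds with $\P$ and $\Q$ exchanged. All these constants depend only on $R$. Since $\E_tS^q\le(\E_tS)^{1/2}(\E_tS^{2q-1})^{1/2}$ for $S\ge0$, we deduce with $\kappa:=1/(2q)$ that, whenever $\|u\|_{*,t}\le R$,
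\begin{equation}\label{eq:transfer}
\E_t^\Q\int_t^T|u_r|^2\d r\le C\Big(\E_t\int_t^T|u_r|^2\d r\Big)^{\kappa},\quad\text{and likewise with $\P$ and $\Q$ exchanged.}
\end{equation}

A Banach space $F$ has \emph{martingale type $2$} if $\E|\sum_j d_j|^2\le C\sum_j\E|d_j|^2$ for all finite $F$--valued martingale difference sequences. Hilbert spaces and the spaces $L^p$ and $W^{k,p}$, $2\le p<\infty$, have this property. The spaces $\ell^p$, $1\le p<2$, and $C([0,1])$ do not. We need the following results of Pisier \cite{P1}, see also \cite[Chapter 10]{P2}.
\begin{itemize}
\item[(P1)] $F$ has martingale type $2$ if and only if $\sum_j\E|d_j|^2\le C\,\E|\sum_jd_j|^2$ for all dyadic (Walsh--Paley) martingales in $F^*$.
\item[(P2)] In that case $F$ is reflexive, and $\E(\sum_j|d_j|^2)^{m/2}\le C_m\E|\sum_jd_j|^m$ for all martingales in $F^*$ and all $m\in(1,\infty)$.
\end{itemize}

\begin{lemma}\label{lem:vector}
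Let $F$ be separable and of martingale type $2$, and let $m\in(1,\infty)$. There is a linear map $\zeta\mapsto\bZ[\zeta]$ from $L^m(\Fc_T;F^*)$ to the predictable $(F^*)^d$--valued processes such that $\|\bZ[\zeta]\|_{\H^m,t}\le C\|\zeta\|_{m,t}$ for all $t$, and such that for every $\Fc_s$--measurable $\theta\in F$
\[
\langle\theta,\E_r\zeta\rangle=\langle\theta,\E_s\zeta\rangle+\int_s^r\langle\theta,\bZ_u[\zeta]\rangle\cdot\d W_u,\qquad r\in[s,T].
\]
\end{lemma}
\begin{proof}
If $\zeta$ has finite dimensional range, let $\bZ[\zeta]$ be its integrand in the martingale representation. Suppose first that this is a step process, and apply (P2) along refining partitions. The sums of squared increments converge in probability to $\int_0^T\E_g|\sum_ig_i\bZ^i_r|^2\d r$, where $g$ is a standard Gaussian vector. By Jensen's inequality this limit dominates each $\int_0^T|\bZ^i_r|^2\d r$. Fatou's lemma gives the estimate for $t=0$, and it extends to all $\zeta$ by density. For general $t$, apply it to $\1_B(\zeta-\E_t\zeta)$ with $B\in\Fc_t$. The identity is clear for simple $\theta$ and $\zeta$, and extends by approximation.
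\end{proof}

\section{Lifts and well--posedness of the BSVIE}\label{sec:bsvie}

\begin{assumption}\label{A}
$(i)$ $\xi$, $b$ and $f$ are bounded by $L$, and $b$ and $f$ are $L$--Lipschitz in $a$;

$(ii)$ $\varpi_h:=\sup\{|f_r(s,a)-f_r(r,a)|:0\le r-s\le h,\ a\in A\}\to0$ a.s.\ as $h\downarrow0$;

$(iii)$ the Hamiltonian $H_r(a,z):=f_r(r,a)+b_r(a)\cdot z$ has a unique maximiser $a^\star_r(z)$ over $A$, which is predictable and $L$--Lipschitz in $z$.
\end{assumption}

Condition $(iii)$ holds, for instance, if $A$ is convex and compact, $b$ is affine in $a$, and $f$ is uniformly strongly concave in $a$. The next assumption replaces differentiability in $s$.

\begin{assumption}\label{B}
There are a separable Banach space $F$ of martingale type $2$ and a bounded function $\rho$ with $\rho(0+)=0$ such that the following holds for every $t\in[0,T)$. There exist a flow $(\psi_s)_{s\in[t,T]}$ in $F$, a random variable $\Gamma$, and for each strategy $\alpha$ an $F^*$--valued random variable $\eta^\alpha$, with

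$(i)$ $R^\alpha(s)-\langle\psi_s,\eta^\alpha\rangle$ is $\Fc_s$--measurable for each $s\in[t,T]$;

$(ii)$ $|\eta^\alpha|\le\Gamma$ and $|\eta^\alpha-\eta^{\tilde\alpha}|\le\Gamma\big(\int_t^T|\delta\alpha_r|^2\d r\big)^{1/2}$;

$(iii)$ $\|\Gamma\|_{8,t}+|\psi_t|\le L$, and $\|\osc_h\psi\|_{4,t}\le\rho(h)$ for all $h>0$.
\end{assumption}

We call $(\psi,\eta)$ a \emph{lift} at time $t$. It may depend on $t$ and need not be bounded. This freedom is what will accommodate state dependence.

For a strategy $\alpha$ and $s\in[0,T]$, let $(Y^{\alpha,s},Z^{\alpha,s})$ be the unique square--integrable solution of the linear BSDE
\begin{equation}\label{eq:linear}
Y_t^{\alpha,s}=\xi(s)+\int_t^T\big(f_r(s,\alpha_r)+b_r(\alpha_r)\cdot Z^{\alpha,s}_r\big)\d r-\int_t^TZ^{\alpha,s}_r\cdot\d W_r,\qquad t\in[s,T].
\end{equation}
Thus $Y^{\alpha,s}_s=J_s(\alpha)$, and $Z^{\alpha,s}$ is the integrand of $R^\alpha(s)$ with respect to $W^\alpha$.

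\begin{definition}\label{def:diag}
A process $\Lambda\in\H^2$ is the \emph{diagonal} of a family $(Z^s)_{s\in[0,T]}$ if
\[
\lim_{h\downarrow0}\frac1h\int_0^{T-h}\E\int_s^{s+h}|Z^s_r-\Lambda_r|^2\,\d r\,\d s=0 .
\]
A \emph{solution} of \eqref{eq:bsvie} is a family of square--integrable adapted pairs $(Y^s,Z^s)$ such that $Z$ has a diagonal $\Lambda$ and \eqref{eq:bsvie} holds with $Z^r_r:=\Lambda_r$.
\end{definition}

By the triangle inequality and Fubini's theorem there is at most one diagonal. The same is true on each interval $[t,T]$.

\begin{theorem}\label{thm:wp}
Under Assumptions \ref{A} and \ref{B}, the BSVIE \eqref{eq:bsvie} has exactly one solution. It satisfies
\[
\sup_{0\le s\le t\le T}\|Y^s_t\|_{L^\infty}+\sup_{s\in[0,T]}\|Z^s\|_{*,s}+\|\Lambda\|_*\le C.
\]
\end{theorem}

\begin{remark}
{\rm The proof, given in Section \ref{sec:analysis}, uses that $a^\star$ is Lipschitz but not that it is a maximiser. Taking $A=\R^d$ and $a^\star(z)=z$, it therefore applies to any generator $f_r(s,Z^r_r)+b_r(Z^r_r)\cdot Z^s_r$ with bounded Lipschitz coefficients that admits lifts.}
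\end{remark}

\section{Equilibria of time--inconsistent control problems}\label{sec:control}

\subsection{Existence and uniqueness}

Let $\alpha$ and $\nu$ be strategies. If self $s$ plays $\nu$ on $[s,s+h)$, and the later selves keep to $\alpha$, her gain is
\[
G_h(s;\alpha,\nu):=J_s\big(\nu\1_{[s,s+h)}+\alpha\1_{[s,s+h)^c}\big)-J_s(\alpha),\qquad s\le T-h.
\]
We set $G_h:=0$ for $s>T-h$. The first term equals $\E^\nu_s[Y^{\alpha,s}_{s+h}+\int_s^{s+h}f_r(s,\nu_r)\d r]$. Rewriting \eqref{eq:linear} in terms of $W^\nu$ therefore gives
\begin{equation}\label{eq:gain}
G_h(s;\alpha,\nu)=\E^\nu_s\int_s^{s+h}\Big(\big(b_r(\nu_r)-b_r(\alpha_r)\big)\cdot Z^{\alpha,s}_r+f_r(s,\nu_r)-f_r(s,\alpha_r)\Big)\d r .
\end{equation}

\begin{definition}
A strategy $\alpha$ is an \emph{equilibrium} if, for every constant action $a\in A$, $h^{-1}G_h(\cdot\,;\alpha,a)^+\to0$ in $\d s\otimes\d\P$--measure as $h\downarrow0$. It is a \emph{uniform equilibrium} if $G_h(s;\alpha,\nu)\le h\,e_h(s)$ for all strategies $\nu$, where $e_h$ does not depend on $\nu$ and decreases to $0$, $\d s\otimes\d\P$--a.e., as $h\downarrow0$.
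\end{definition}

The usual requirement that $\limsup_{h\downarrow 0}h^{-1}G_h\le0$ almost everywhere lies between these two notions. We prove existence for the stronger one, and uniqueness and non--existence for the weaker one.

\begin{theorem}\label{thm:eq}
Under Assumptions \ref{A} and \ref{B} there is exactly one equilibrium. It is uniform, and equals $a^\star(\Lambda)$, where $\Lambda$ is the diagonal of the solution of \eqref{eq:bsvie}.
\end{theorem}
\begin{proof}
Fix a strategy $\alpha$ and use the lift at time $0$. By Proposition \ref{prop:diag} below, $Z^{\alpha,\cdot}$ has a diagonal $\Lambda^\alpha$, and $|Z^{\alpha,s}_r-\Lambda^\alpha_r|\le\osc_h\psi\,|\bZ^\alpha_r|$ for $r\in[s,s+h]$, where $\|\bZ^\alpha\|_{\H^4,0}\le C$. Let $\mathcal M$ be the Hardy--Littlewood maximal function of $r\mapsto|\bZ^\alpha_r|$, and set $g_r(\nu):=H_r(\nu_r,\Lambda^\alpha_r)-H_r(\alpha_r,\Lambda^\alpha_r)$. Since $b$ is bounded, \eqref{eq:gain} gives
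\[
\bigg|\frac{G_h(s;\alpha,\nu)}h-\E^\nu_s\,\frac1h\int_s^{s+h}g_r(\nu)\d r\bigg|\le e_h(s):=C\big\|\osc_h\psi\;\mathcal M(s)+\varpi_h\big\|_{2,s}.
\]
The $L^2$ maximal inequality, applied pathwise, shows that $e_T\in L^2(\d s\otimes\d\P)$. By dominated convergence $e_h\downarrow0$ almost everywhere and in $L^2$.

If $\alpha=a^\star(\Lambda^\alpha)$, then $g(\nu)\le0$ for all $\nu$, so $\alpha$ is a uniform equilibrium. Conversely, for a constant action $a$, the averages $h^{-1}\int_s^{s+h}g_r(a)\d r$ converge to $g_s(a)$ in $L^2(\d s\otimes\d\P)$. Hence $h^{-1}G_h(\cdot\,;\alpha,a)\to g(a)$ in $L^1$. If $\alpha$ is an equilibrium, we get $g(a)\le0$ a.e.\ for all $a$ in a countable dense subset of $A$, that is, $\alpha=a^\star(\Lambda^\alpha)$. Equilibria thus correspond to solutions of \eqref{eq:bsvie}, and Theorem \ref{thm:wp} applies.
\end{proof}

\subsection{The geometry of the space of tastes}

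Let $F$ be a separable Banach space. A \emph{problem with tastes in $F$} is a problem, with any $T$, $d$, $A$ and $b$, that satisfies Assumption \ref{A} and has rewards
\[
\xi(s)=\langle\Theta_s,\eta\rangle,\qquad f_r(s,a)=f^0_r(a)+\langle\Theta_s,f^1_r(a)\rangle .
\]
Here $\eta\in F^*$ is bounded and $\Fc_T$--measurable. The processes $f^0_r(a)\in\R$ and $f^1_r(a)\in F^*$ are bounded, predictable and uniformly Lipschitz in $a$. Finally, $\Theta$ is a bounded flow in $F$ such that
\begin{equation}\label{eq:uc}
\lim_{h\downarrow0}\ \sup_{t\in[0,T]}\big\|\E_t\big[\osc_h(\Theta|_{[t,T]})\big]\big\|_{L^\infty}=0 .
\end{equation}
Every continuous deterministic flow satisfies \eqref{eq:uc}.

\begin{theorem}\label{thm:geometry}
For a separable Banach space $F$, the following are equivalent:

$(i)$ every problem with tastes in $F$ has an equilibrium;

$(ii)$ every problem with tastes in $F$ has exactly one equilibrium, and it is uniform;

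$(iii)$ $F$ has martingale type $2$.
\end{theorem}
\begin{proof}
Under $(iii)$, the space $\R\oplus F$ has martingale type $2$. A lift at time $t$ is given by $\psi:=(1,\Theta)$ and $\eta^\alpha:=(\int_t^Tf^0_r(\alpha_r)\d r,\ \eta+\int_t^Tf^1_r(\alpha_r)\d r)$. So $(ii)$ follows from Theorem \ref{thm:eq}. Clearly $(ii)$ implies $(i)$. We prove that $(i)$ implies $(iii)$ in Section \ref{sec:banach}.
\end{proof}

\begin{remark}
{\rm We give two applications, with Assumption \ref{A} in force.

$(i)$ \emph{Random utilities.} Take $F=H^\sigma(\R^n)$ with $\sigma>n/2$, and let $\eta$ be evaluation at an arbitrary $\Fc_T$--measurable $\zeta\in\R^n$. Then the reward $\xi(s)=\Theta_s(\zeta)$ gives a unique equilibrium for any bounded flow of utility functions satisfying \eqref{eq:uc}. An example is $\xi(s)=U(\zeta-S_s)$, where $U\in H^\sigma$ and the reference point $S$ satisfies \eqref{eq:uc}. It may be a running maximum of $W$. By contrast, tastes that are only continuous in the supremum norm, or in $\ell^1$, do not guarantee an equilibrium.

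$(ii)$ \emph{Borel discount functions.} Let $f_r(s,a)=\varphi(r-s)c_r(a)$ for $r\ge s$, and $\xi(s)=\varphi_T(s)\xi$. Suppose that $\xi$ and $c$ are bounded, $c$ is Lipschitz in $a$, $\varphi_T$ is continuous, and $\varphi$ is bounded, Borel and continuous at $0$. Translations are continuous in $L^2$, so $\psi_s:=(\varphi_T(s),\varphi(\cdot-s)\1_{[s,T]})$ and $\eta^\alpha:=(\xi,c_\cdot(\alpha_\cdot)\1_{[t,T]})$ form a lift in $\R\oplus L^2(0,T)$. Theorem \ref{thm:eq} applies, however discontinuous $\varphi$ is away from $0$.}
\end{remark}

\subsection{State-- and history--dependent preferences}

Let the state $X$ be a flow in $\R^n$ such that $\|X_r-X_s\|_{m,s}\le L_m|r-s|^{1/2}$ for all $s\le r$ and $m<\infty$. Any It\=o process with bounded coefficients qualifies. Set
\[
\mathsf d_{s,r}:=|r-s|^{1/2}+\sup_{u\in[s,r]}|X_u-X_s|.
\]
Let $\beta\in(1,2]$. For a pair of paths $\phi:[0,T]\to\R$ and $\phi':[0,T]\to\R^n$, let $[\![\phi]\!]_\beta$ be the smallest $M$ such that $|\phi|+|\phi'|\le M$ and, for all $s\le r$,
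\[
|\phi(r)-\phi(s)-\phi'(s)\cdot(X_r-X_s)|\le M\mathsf d_{s,r}^\beta,\qquad|\phi'(r)-\phi'(s)|\le M\mathsf d_{s,r}^{\beta-1}.
\]
This is a pathwise norm on pairs, and no adaptedness is involved.

\begin{theorem}\label{thm:history}
Let Assumption \ref{A} hold, and let $\beta\in(1,2]$. Suppose that there are jointly measurable $\xi'$ and $f'$ for which, a.s.\ and for all $r$, $a$ and $\tilde a$,
\[
[\![\xi]\!]_\beta\le L,\qquad[\![f_r(\cdot,a)]\!]_\beta\le L,\qquad[\![f_r(\cdot,a)-f_r(\cdot,\tilde a)]\!]_\beta\le L|a-\tilde a| .
\]
Then Assumption \ref{B} holds. In particular, \eqref{eq:bsvie} is well--posed and there is exactly one equilibrium.
\end{theorem}

An example is $\xi(s)=\Phi(s,X_s,\int_0^sk_u\d u)$, where $k$ is a bounded functional of the past of $X$, and $\Phi$ is an $\Fc_T$--measurable random function bounded in $C^2_b$. The choice $\phi'=0$ covers data that are H\"older in $s$ of any order above $1/2$.

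\begin{theorem}\label{thm:state}
Consider rewards $\xi(s)=\Phi(X_s)$ and $f_r(s,a)=\mathsf f_r(X_s,a)$ that satisfy Assumption \ref{A}, where $\Phi$ is an $\Fc_T$--measurable random function and $\mathsf f$ is predictable. Suppose that the $C^\beta_b(\R^n)$ norms of $\Phi$ and $\mathsf f_r(\cdot,a)$ are at most $L$, and that of $\mathsf f_r(\cdot,a)-\mathsf f_r(\cdot,\tilde a)$ is at most $L|a-\tilde a|$.

$(i)$ If $\beta>\min(n,2)/2$, there is exactly one equilibrium, and it is uniform.

$(ii)$ If $0<\beta<\min(n,2)/2$, there is such a problem, with $X=W$, that has no equilibrium.
\end{theorem}

Theorem \ref{thm:history} and part $(i)$ are proved in Section \ref{sec:lifts}, and part $(ii)$ in Section \ref{sec:holder}.

\section{Analysis of the BSVIE}\label{sec:analysis}

Assumptions \ref{A} and \ref{B} are in force until the end of Section \ref{sec:wp}. Differences refer to two strategies $\alpha$ and $\tilde\alpha$.

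\subsection{The diagonal process}

\begin{lemma}\label{lem:scalar}
For $s\le t$ we have $|Y^{\alpha,s}_t|+\|Z^{\alpha,s}\|_{*,s}\le C$ and $|\delta Y^s_t|+\|\delta Z^s\|_{*,t}\le C\|\delta\alpha\|_{*,t}$.
\end{lemma}
\begin{proof}
The first bound holds because $R^\alpha(s)$ is bounded and the BMO norms under $\P$ and $\P^\alpha$ are equivalent. Next,
\begin{equation}\label{eq:dY}
\d\,\delta Y^s_r=-k_r\,\d r+\delta Z^s_r\cdot\d W^\alpha_r,\qquad k_r:=f_r(s,\alpha_r)-f_r(s,\tilde\alpha_r)+\big(b_r(\alpha_r)-b_r(\tilde\alpha_r)\big)\cdot Z^{\tilde\alpha,s}_r.
\end{equation}
As $|k|\le L|\delta\alpha|(1+|Z^{\tilde\alpha,s}|)$, the Cauchy--Schwarz inequality gives $|\delta Y^s_t|\le\E^\alpha_t\int_t^T|k_r|\d r\le C\|\delta\alpha\|_{*,t}$. It\=o's formula then yields $\E^\alpha_t\int_t^T|\delta Z^s_r|^2\d r\le2\E^\alpha_t\int_t^T|\delta Y^s_r||k_r|\d r\le C\|\delta\alpha\|_{*,t}^2$.
\end{proof}

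\begin{proposition}\label{prop:diag}
For every strategy $\alpha$, the family $Z^{\alpha,\cdot}$ has a diagonal $\Lambda^\alpha$. For the lift at any time $t$, there are $(F^*)^d$--valued processes $\bZ^\alpha$ on $[t,T]$ such that, for $t\le s\le r$,
\begin{equation}\label{eq:rep}
Z^{\alpha,s}_r=\langle\psi_s,\bZ^\alpha_r\rangle,\qquad\Lambda^\alpha_r=\langle\psi_r,\bZ^\alpha_r\rangle,\qquad\|\bZ^\alpha\|_{\H^4,t}\le C,\qquad\|\delta\bZ\|_{\H^4,t}\le C\|\delta\alpha\|_{*,t}.
\end{equation}
Consequently, for all $t$ and $h$,
\begin{equation}\label{eq:diagest}
\|\Lambda^\alpha\|_*\le C,\qquad\|\delta\Lambda\|_*\le C\|\delta\alpha\|_*,\qquad\big\|(\delta\Lambda-\delta Z^t)\1_{[t,t+h]}\big\|_{\H^2,t}\le C\rho(h)\|\delta\alpha\|_{*,t}.
\end{equation}
\end{proposition}
\begin{proof}
Let $\Ec^\alpha$ be the stochastic exponential of $\int_t^\cdot b_r(\alpha_r)\cdot\d W_r$, and set $\zeta^\alpha:=\Ec^\alpha_T\eta^\alpha$. Since $b$ is bounded, $\sup_r(\Ec_r^\alpha)^{\pm1}$ has bounded conditional moments of all orders. The inequality $|e^x-e^y|\le(e^x+e^y)|x-y|$, the Burkholder--Davis--Gundy inequality and \eqref{eq:energy} give
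\[
\Big\|\sup_{r\in[t,T]}\big|(\Ec_r^\alpha)^{\pm1}-(\Ec_r^{\tilde\alpha})^{\pm1}\big|\Big\|_{m,t}\le C_m\|\delta\alpha\|_{*,t},\qquad m<\infty.
\]
By Assumption \ref{B} and \eqref{eq:energy}, it follows that $\|\zeta^\alpha\|_{6,t}\le C$ and $\|\delta\zeta\|_{6,t}\le C\|\delta\alpha\|_{*,t}$. With Lemma \ref{lem:vector}, define
\begin{equation}\label{eq:density}
\bZ^\alpha_r:=(\Ec^\alpha_r)^{-1}\big(\bZ_r[\zeta^\alpha]-b_r(\alpha_r)\,\E_r\zeta^\alpha\big).
\end{equation}
The two bounds in \eqref{eq:rep} follow from that lemma with $m=6$, from \eqref{eq:energy}, and from the inequalities of Doob and H\"older.

For $r\ge s\ge t$, the martingale $\E^\alpha_rR^\alpha(s)$ equals $(\Ec^\alpha_r)^{-1}\langle\psi_s,\E_r\zeta^\alpha\rangle$ plus an $\Fc_s$--measurable variable. It\=o's product rule thus gives $Z^{\alpha,s}_r=\langle\psi_s,\bZ^\alpha_r\rangle$. Hence
\[
\frac1h\int_t^{T-h}\E\int_s^{s+h}\big|Z^{\alpha,s}_r-\langle\psi_r,\bZ^\alpha_r\rangle\big|^2\d r\,\d s\le\E\Big[(\osc_h\psi)^2\int_t^T|\bZ^\alpha_r|^2\d r\Big]\le C\rho(h)^2.
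\]
The case $t=0$ provides the diagonal $\Lambda^\alpha$. Its uniqueness on $[t,T]$ gives the formula for $\Lambda^\alpha$ in terms of every other lift. Finally, $\|\sup_r|\psi_r|\|_{4,t}\le C$, so \eqref{eq:diagest} follows from \eqref{eq:rep} and the Cauchy--Schwarz inequality, using for each $t$ the lift at that time.
\end{proof}

\subsection{\emph{A priori} estimates}

For $w\in\BMO$, set $\Tf w:=\Lambda^{a^\star(w)}$. By \eqref{eq:diagest}, $\Tf$ is a bounded and globally Lipschitz map of $\BMO$ into itself. It need not be a contraction, even on a short interval. The remedy is to compare the diagonal with the integrand of one frozen self, whose equation is scalar, and to absorb the main term by a change of measure.

\begin{proposition}\label{prop:apriori}
There is $C_\star$ such that, for all $\lambda\in[0,1]$ and $w,\tilde w\in\BMO$,
\[
\|\delta w\|_*\le C_\star\big\|\delta w-\lambda(\Tf w-\Tf\tilde w)\big\|_* .
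\]
\end{proposition}
\begin{proof}
Let $\alpha:=a^\star(w)$ and $\tilde\alpha:=a^\star(\tilde w)$, so that $|\delta\alpha|\le L|\delta w|$. Set $e:=\delta w-\lambda\,\delta\Lambda$ and $D(t):=\|\delta w\|_{*,t}$. Fix $t_0<T$ and $h>0$, and let $t_1:=(t_0+h)\wedge T$. Suppose that $D:=D(t_0)>0$, and put
\[
\eps:=\frac{\|e\|_*+D(t_1)}{D}+\rho(h).
\]
We claim that $\eps\ge\eps_0$, for some $\eps_0>0$ that depends on none of $h$, $t_0$, $\lambda$, $w$ and $\tilde w$. We may assume that $\eps\le1$.

\medskip
{\bf Step 1:} we linearise. Fix $t\in[t_0,t_1]$, and write $(\delta Y,\delta Z):=(\delta Y^t,\delta Z^t)$. The process $k$ in \eqref{eq:dY}, with $s=t$, can be written as $\gamma\cdot\delta w$ with $|\gamma|\le L^2(1+|Z^{\tilde\alpha,t}|)$. Thus $\|\gamma\|_{*,t}\le C$. Set
\[
u:=\delta w-\lambda\,\delta Z=e+\lambda(\delta\Lambda-\delta Z).
\]
The first expression and Lemma \ref{lem:scalar} give $\|u\|_{*,t}\le CD$. The second and \eqref{eq:diagest} give $\|u\1_{[t,t_1]}\|_{\H^2,t}\le CD\eps$. Let $\Q$ be the Girsanov measure with drift $(b(\alpha)+\lambda\gamma)\1_{[t,T]}$, whose BMO norm is at most $C$, and let $W^\Q$ be its Brownian motion. Then
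\[
\d\,\delta Y_r=-\gamma_r\cdot u_r\,\d r+\delta Z_r\cdot\d W^\Q_r .
\]

{\bf Step 2:} we prove the claim. By Lemma \ref{lem:scalar}, $|\delta Y|\le CD$ and $|\delta Y_{t_1}|\le CD(t_1)\le CD\eps$. It\=o's formula, the Cauchy--Schwarz inequality, and \eqref{eq:transfer} applied to $D^{-1}u\1_{[t,t_1]}$ give
\[
\E_t^\Q\int_t^{t_1}|\delta Z_r|^2\d r\le CD^2\eps^2+CD\Big(\E^\Q_t\int_t^{t_1}|u_r|^2\d r\Big)^{1/2}\le CD^2\eps^{\kappa}.
\]
Since $\|\delta Z\|_{*,t}\le CD$, a second use of \eqref{eq:transfer} yields $\E_t\int_t^{t_1}|\delta Z_r|^2\d r\le CD^2\eps^{\kappa^2}$. As $\delta w=u+\lambda\delta Z$, we obtain
\[
\E_t\int_t^T|\delta w_r|^2\d r\le CD^2\eps^{\kappa^2}+D(t_1)^2\le CD^2\eps^{\kappa^2}.
\]
For $t>t_1$ the left--hand side is at most $D(t_1)^2$, so this bound holds on all of $[t_0,T]$. Taking the supremum gives $1\le C\eps^{\kappa^2}$, as claimed.

\medskip
{\bf Step 3:} we conclude. Choose $h$ with $\rho(h)\le\eps_0/2$. The claim gives $D(t_0)\le2\eps_0^{-1}(\|e\|_*+D(t_1))$, which is also true when $D(t_0)=0$. Starting from $D(T)=0$, we iterate this inequality $\lceil T/h\rceil$ times.
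\end{proof}

\subsection{Well--posedness}\label{sec:wp}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
Let $\Lambda$ be the diagonal of a solution, and set $\alpha:=a^\star(\Lambda)$. Then $(Y^s,Z^s)$ solves \eqref{eq:linear}, so $\Lambda=\Lambda^\alpha$. In particular $\Lambda\in\BMO$ and $\Lambda=\Tf\Lambda$. Conversely, every fixed point of $\Tf$ defines a solution. It suffices to show that $I-\Tf$ is a bijection of $\BMO$.

By Proposition \ref{prop:apriori}, each map $I-\lambda\Tf$, $\lambda\in[0,1]$, is injective. Suppose that it is onto for some $\lambda$, as is the case for $\lambda=0$. Its inverse is then $C_\star$--Lipschitz. If $\mu C_\star\,\mathrm{Lip}(\Tf)<1$, the map $w\mapsto(I-\lambda\Tf)^{-1}(e+\mu\Tf w)$ is a contraction for every $e\in\BMO$, so $I-(\lambda+\mu)\Tf$ is onto. Finitely many steps lead to $\lambda=1$. The bounds come from Lemma \ref{lem:scalar} and \eqref{eq:diagest}.
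\end{proof}

\subsection{Construction of lifts}\label{sec:lifts}

Fix $t<T$ and $\theta\in(0,1/2)$. Let $N$ be one plus the $\theta$--H\"older seminorm of $X$ on $[t,T]$. By Kolmogorov's criterion, $\|N\|_{m,t}\le C_m$ for all $m$, uniformly in $t$. Set
\[
\phi^\alpha(s):=\xi(s)+\int_t^Tf_r(s,\alpha_r)\d r.
\]
For $s\ge t$, the difference $R^\alpha(s)-\phi^\alpha(s)$ is $\Fc_s$--measurable.

\begin{proof}[Proof of Theorem \ref{thm:history}]
We have $[\![\phi^\alpha]\!]_\beta\le C$ and $[\![\phi^\alpha-\phi^{\tilde\alpha}]\!]_\beta\le L\int_t^T|\delta\alpha_r|\d r$. It is therefore enough to construct a flow $\psi$ in $\ell^2$ and a linear map $\eta$ on pairs $(\phi,\phi')$ such that
\begin{equation}\label{eq:lift}
\phi(u)=\langle\psi_u,\eta(\phi)\rangle\ \text{ on }[t,T],\qquad|\eta(\phi)|\le CN^\beta[\![\phi]\!]_\beta,\qquad|\psi_t|\le C,\qquad\osc_h\psi\le CNh^\eps .
\end{equation}
Choose $\theta$ with $\theta\beta>1/2$, and let $\eps:=(\theta\beta-1/2)/2$. Since $\beta\le2$, we have $0<\eps<\theta$.

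Let $h_j:=2^{-j}T$. The hat functions $\chi_{j,i}(u):=(1-|u-t-ih_j|/h_j)^+$, $0\le i\le2^j$, sum to one on $[t,T]$. Discard those that vanish identically there. The support of $\chi_{j,i}$ in $[t,T]$ begins at $v_{j,i}:=t+(i-1)^+h_j$. Put
\[
P_v(u):=\phi(v)+\phi'(v)\cdot(X_u-X_v),\qquad\phi_j(u):=\sum_i\chi_{j,i}(u)P_{v_{j,i}}(u).
\]
Then $\phi_0=P_t$, and $\phi_j\to\phi$ because $\mathsf d_{v,u}\le CN|u-v|^\theta$. Moreover
\[
\phi_{j+1}-\phi_j=\sum_{p=(i,l)}\chi_p\,\big(P_{v_{j+1,i}}-P_{v_{j,l}}\big),\qquad\chi_p:=\chi_{j+1,i}\,\chi_{j,l}.
\]
At most $C2^j$ pairs $p$ have $\chi_p\not\equiv0$, and at most four are active at any time. For such a pair, let $v\le v_p$ be its two base points, arranged in increasing order. Then $v_p-v\le2h_j$, and $0\le u-v_p\le2h_j$ on the support of $\chi_p$. We have
\[
P_{v_p}(u)-P_v(u)=\big(\phi(v_p)-P_v(v_p)\big)+\big(\phi'(v_p)-\phi'(v)\big)\cdot(X_u-X_{v_p}).
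\]
The term of index $p$ thus equals $\chi_p(u)\big(c_p+c_p'\cdot(X_u-X_{v_p})\big)$, with $c_p$ and $c'_p$ linear in $(\phi,\phi')$ and
\[
|c_p|+h_j^\theta|c'_p|\le CN^\beta h_j^{\theta\beta}[\![\phi]\!]_\beta.
\]
Define, with one block for each level $j$ and each pair $p$ of that level,
\[
\psi_u:=\Big(1,\ X_u-X_t,\ \big(h_j^\eps\chi_p(u),\ h_j^{\eps-\theta}\chi_p(u)(X_u-X_{v_p})\big)_{j,p}\Big),\qquad
\eta(\phi):=\Big(\phi(t),\ \phi'(t),\ \big(h_j^{-\eps}c_p,\ h_j^{\theta-\eps}c'_p\big)_{j,p}\Big).
\]
The process $\psi$ is adapted, since $\chi_p(u)=0$ for $u<v_p$. The identity in \eqref{eq:lift} is the telescoping sum. As $\theta\beta-\eps=1/2+\eps$ and $\sum_j2^jh_j^{1+2\eps}<\infty$, the bound on $\eta$ holds. At $u=t$ all the coordinates that involve $X$ vanish, so $|\psi_t|\le C$. Finally, level $j$ contributes at most $CNh_j^\eps\min(1,h/h_j)^\theta$ to $\osc_h\psi$, and these terms sum to at most $CNh^\eps$.
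\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:state}$(i)$]
If $\beta>1$, apply Theorem \ref{thm:history} with the exponent $\beta\wedge2$, taking for $\xi'$ and $f'$ the gradients of $\Phi$ and $\mathsf f$ at $X_s$.

In the remaining case $n=1$ and $1/2<\beta\le1$. Fix $\sigma\in(1/2,\beta)$ and let $\omega(x):=(1+x^2)^{-1}$. The Gagliardo formula for the Sobolev norm gives $|\omega\phi|_{H^\sigma}\le C|\phi|_{C^\beta_b}$. The evaluation functionals satisfy $|\mathrm{ev}_x|_{H^{-\sigma}}\le C$ and $|\mathrm{ev}_x-\mathrm{ev}_y|_{H^{-\sigma}}\le C|x-y|^{\sigma-1/2}$. Take $F:=H^{-\sigma}(\R)$ and
\[
\psi_s:=\frac{\mathrm{ev}_{X_s-X_t}}{\omega(X_s-X_t)},\qquad\eta^\alpha(x):=\omega(x)\Big(\Phi(X_t+x)+\int_t^T\mathsf f_r(X_t+x,\alpha_r)\d r\Big).
\]
Then $\langle\psi_s,\eta^\alpha\rangle=\phi^\alpha(s)$, $\Gamma$ can be taken constant, and $\osc_h\psi\le CN^3h^{\theta(\sigma-1/2)}$. So Assumption \ref{B} holds.
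\end{proof}

\section{Analysis of the counterexamples}\label{sec:counter}

All our examples have
\begin{equation}\label{eq:test}
T=1,\qquad A=[-1,1],\qquad b_r(a)=b_0\,a\,e_1,\qquad f_r(s,a)=-a^2/2,
\end{equation}
where $b_0\in(0,1]$ and $e_1$ is the first basis vector of $\R^d$. Assumption \ref{A} holds for every bounded family $\xi$. We write $\|\cdot\|_p$ for the norm of $L^p([0,1]\times\Omega)$. For a bounded finite dimensional random variable $\zeta$, let $\sZ^\alpha[\zeta]$ be its integrand with respect to the first coordinate of $W^\alpha$. For scalar $\zeta$ we have $\|\sZ^\alpha[\zeta]\|_2\le C\|\zeta\|_{L^\infty}$, uniformly in $\alpha$.

Call a family \emph{elementary} if $\xi(s)=\psi_s\cdot\eta$, where $\psi$ is a bounded finite dimensional flow and $\eta$ is bounded. In that case $\sZ^\alpha_r[\xi(s)]=\psi_s\cdot\sZ^\alpha_r[\eta]$ for $r\ge s$, and we set $\Lambda^\alpha[\xi]:=\psi\cdot\sZ^\alpha[\eta]$.

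\subsection{A criterion for non--existence}

A large diagonal does not by itself rule out equilibria, since the agent may saturate her action. We superpose large incentives whose signs alternate with the length of the deviation. The incentives must also be insensitive to what the later selves do, which explains the supremum over $\alpha$ below.

\begin{proposition}\label{prop:hump}
Suppose that there are $c>0$, elementary families $\xi_n$ with $|\xi_n|\le1$, numbers $\kappa_n\to\infty$ and predictable processes $z_n$ such that
\begin{equation}\label{eq:blocks}
|z_n|\le1,\qquad\|z_n\|_1\ge c,\qquad\sup_\alpha\big\|\kappa_n^{-1}\Lambda^\alpha[\xi_n]-z_n\big\|_{3/2}\le c/8 .
\end{equation}
Then there are reals $\lambda_n$ with $\sum_n|\lambda_n|\le1$ such that the problem \eqref{eq:test} with $\xi:=\sum_n\lambda_n\xi_n$ has no equilibrium.
\end{proposition}
\begin{proof}
Passing to a subsequence, we assume that $z_n$ converges weakly in $L^2$ to some $z$. For a random function $u$ of $(s,r)$, set
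\[
[u]_h:=\Big(\E\int_0^{1-h}\frac1h\int_s^{s+h}|u(s,r)|^{3/2}\d r\,\d s\Big)^{2/3}.
\]
If $u$ depends only on $r$, then $[u]_h\le\|u\|_{3/2}$.

\medskip
{\bf Step 1:} we separate the scales. The bounds in this step are uniform in $\alpha$. Any family $\xi$ bounded by $\mu$ satisfies $[\sZ^\alpha_r[\xi(s)]]_h\le C\mu h^{-1/2}$. For $\xi_n(s)=\psi^n_s\cdot\eta_n$ there are constants $C_n$ with
\[
\big[\sZ^\alpha_r[\xi_n(s)]\big]_h\le C_n,\qquad\big[\sZ^\alpha_r[\xi_n(s)]-\Lambda^\alpha_r[\xi_n]\big]_h\le C_n\|\osc_h\psi^n\|_{L^6}\underset{h\downarrow0}{\longrightarrow}0 .
\]
Also $[z_n(r)-z_n(s)]_h\to0$ as $h\downarrow0$, by continuity of translations. We may thus choose $h_n\le1/n$ with
\[
\big[\kappa_n^{-1}\sZ^\alpha_r[\xi_n(s)]-z_n(s)\big]_{h_n}\le c/6 .
\]
Given $n_1<\dots<n_{j-1}$, let $\mu_j:=2^{-j}\min(1,h_{n_1},\dots,h_{n_{j-1}})$. Then take $n_j>n_{j-1}$ so large that
\[
k_j:=\mu_j\kappa_{n_j}\ge j(1+C_{n_1}+\dots+C_{n_{j-1}}).
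\]
Set $\xi:=\sum_j(-1)^j\mu_j\xi_{n_j}$ and $y_j:=(-1)^jz_{n_j}$. Let $Z^{\alpha,s}$ now denote the first coordinate of the integrand in \eqref{eq:linear}, and let $h:=h_{n_j}$. The terms of index $i<j$ contribute at most $k_j/j$ to $[Z^{\alpha,s}_r]_h$. The terms of index $i>j$ contribute at most $C$, because $\sum_{i>j}\mu_i\le h$. The running cost also contributes at most $C$, since its integrand does not depend on $s$. Therefore
\begin{equation}\label{eq:scale}
\big[k_j^{-1}Z^{\alpha,s}_r-y_j(s)\big]_h\le c/6+C/j .
\end{equation}

{\bf Step 2:} we derive a contradiction. Suppose that $\alpha$ is an equilibrium. For $a=\pm1$, let $g^a_j(s):=G_h(s;\alpha,a)/(b_0hk_j)$, again with $h=h_{n_j}$. By \eqref{eq:gain},
\[
\big|g^a_j(s)-(a-\alpha_s)y_j(s)\big|\le\E^a_s\,\frac1h\int_s^{s+h}\Big(2\big|k_j^{-1}Z^{\alpha,s}_r-y_j(s)\big|+|\alpha_r-\alpha_s|\Big)\d r+\frac1{b_0k_j}.
\]
The density of $\P^a$ over $[s,s+h]$ has conditional $L^3$ norm at most $e^h$, and $[\alpha_r-\alpha_s]_h\to0$. By H\"older's inequality and \eqref{eq:scale}, the right--hand side is bounded on $[0,1-h]$ by a process $\eps_j$, the same for both values of $a$, with $\|\eps_j\|_{3/2}\le c/3+o(1)$.

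In particular $g^a_j$ is bounded in $L^{3/2}$. Its positive part tends to $0$ in measure, hence in $L^1$. Taking for $a$ the sign of $y_j(s)$, we get
\[
|y_j|-\alpha y_j\le(g^{1}_j)^++(g^{-1}_j)^++\eps_j\quad\text{on }[0,1-h]\times\Omega.
\]
Integrating gives $c-(-1)^j\,\E\int_0^1\alpha_sz_s\d s\le c/3+o(1)$. This is false either for all large even $j$ or for all large odd $j$.
\end{proof}

\begin{remark}
{\rm Randomising the actions does not restore existence. A measure--valued strategy enters the drift through its barycentre, and the proof uses only that the running cost is bounded.}
\end{remark}

\subsection{Spaces without martingale type $2$}\label{sec:banach}

Let $d=1$. For a finite dimensional normed space $V$ and $\zeta\in L^2(\Fc_1;V)$, let $\bZ[\zeta]$ be the integrand of $\zeta$ under $\P$. Let $K(V)\in[1,\infty)$ be the least constant $K$ with $\|\bZ[\zeta]\|_2\le K\|\zeta\|_{L^2}$ for all $\zeta$. The next lemma shows that this constant is attained, up to a universal factor, by a bounded variable whose integrand has constant norm until it stops.

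\begin{lemma}\label{lem:extremal}
There is a universal $c_0>0$ such that every such $V$ carries an $\Fc_1$--measurable $\eta$ with
\[
|\eta|\le1,\qquad|\bZ[\eta]|\le K(V),\qquad\|\bZ[\eta]\|_1\ge c_0K(V).
\]
\end{lemma}
\begin{proof}
Write $K:=K(V)$. The constants $c_1,c_2\in(0,1)$ below are universal.

\medskip
{\bf Step 1:} we find a bounded martingale with large energy. Choose $\zeta$ with $\E|\zeta|^2=1$ and $\|\bZ[\zeta]\|_2^2\ge K^2/2$. Let $M_t:=\E_t\zeta-\E\zeta$ and $\tau_k:=\inf\{t:|M_t|\ge2^k\}\wedge1$ for $k\in\mathbb Z$. By Doob's inequality,
\[
\sum_k4^k\,\P[\tau_k<1]\le\tfrac43\,\E\sup_t|M_t|^2\le22.
\]
The integrand vanishes before $\lim_{k\to-\infty}\tau_k$, so $\sum_k\E\int_{\tau_k}^{\tau_{k+1}}|\bZ_r[\zeta]|^2\d r\ge K^2/2$. Hence, for some $k$ with $\P[\tau_k<1]>0$,
\[
\E\Big[\int_{\tau_k}^{\tau_{k+1}}|\bZ_r[\zeta]|^2\d r\,\Big|\,\tau_k<1\Big]\ge4^kK^2/44 .
\]
By the strong Markov property, we may freeze a suitable path up to $\tau_k$ and restart there. Stop at $\tau_{k+1}$ and divide by $6\cdot2^k$. This gives a new martingale $M=\int_0^\cdot\bZ_r\d W_r$ on $[0,1]$ with $|M|\le1/2$, for which $S:=\int_0^1|\bZ_r|^2\d r$ satisfies $\E S\ge c_1K^2$.

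Applying the definition of $K$ to $\1_B(M_1-M_t)$, $B\in\Fc_t$, shows that $\|\bZ\|_*\le K$. By \eqref{eq:energy}, $\E S^2\le CK^4$ with a universal $C$. The Paley--Zygmund inequality gives $\P[S>c_1K^2/2]\ge2c_2$.

\medskip
{\bf Step 2:} we change time. Approximate $\bZ$ in $L^2$ by a process equal to $\sqrt N\,v_j(g_1,\dots,g_{j-1})$ on $((j-1)/N,j/N]$. Here the $g_j$ are the normalised increments of $W$ over these intervals, and the $v_j$ are Borel functions that never vanish. For a close enough approximation, the following event has probability at least $c_2$: $\sum_j|v_j|^2>c_1K^2/4$, and the approximating martingale stays in the open unit ball.

Extend $W$ to $[0,\infty)$. Set $\sigma_0:=0$ and, recursively,
\[
\hat v_j:=v_j(\hat g_1,\dots,\hat g_{j-1}),\qquad\sigma_j:=\sigma_{j-1}+\frac{|\hat v_j|^2}{K^2},\qquad\hat g_j:=\frac{W_{\sigma_j}-W_{\sigma_{j-1}}}{\sqrt{\sigma_j-\sigma_{j-1}}}.
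\]
Let $\hat M$ be the integral against $W$ of the process equal to $K\hat v_j/|\hat v_j|$ on $(\sigma_{j-1},\sigma_j]$. By the strong Markov property and scaling, $\hat M$ is a piecewise linear time change of a copy of the approximating martingale. Let $\tau:=\sigma_N\wedge1\wedge\inf\{t:|\hat M_t|\ge1\}$ and $\eta:=\hat M_\tau$. Then $|\bZ[\eta]|=K\1_{[0,\tau]}$ and $\P[\tau\ge c_1/4]\ge c_2$, so we can take $c_0:=c_1c_2/4$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:geometry}]
Suppose that $F$ does not have martingale type $2$. We construct families that satisfy \eqref{eq:blocks} with $c:=c_0/3$.

\medskip
{\bf Step 1:} $K(V)$ is unbounded over the finite dimensional subspaces $V$ of $F^*$. Indeed, a dyadic martingale with differences $d_j$, $1\le j\le N$, takes its values in such a subspace. Realise it using the signs of $N$ consecutive increments of $W$. Then $\|\bZ[\sum_jd_j]\|_2^2=\sum_j\E|d_j|^2$. A uniform bound on $K(V)$ would therefore contradict (P1).

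\medskip
{\bf Step 2:} the strategy has little effect on the integrand. Let $\eta$ be given by Lemma \ref{lem:extremal}, and let $\Ec$ be the density process of $\P^\alpha$. As in \eqref{eq:density},
\[
\sZ^\alpha_r[\eta]-\bZ_r[\eta]=\Ec_r^{-1}\bZ_r[(\Ec_1-1)\eta]+(\Ec_r^{-1}-1)\bZ_r[\eta]-b_0\alpha_r\E^\alpha_r\eta .
\]
We have $\|\Ec^{-1}\|_6\le C$ and $\|\Ec_1-1\|_{L^2}+\|\Ec^{-1}-1\|_{3/2}\le Cb_0$. H\"older's inequality and the definition of $K(V)$ give, for a universal $C_1$,
\begin{equation}\label{eq:feedback}
\|\sZ^\alpha[\eta]-\bZ[\eta]\|_{3/2}\le C_1b_0K(V).
\end{equation}
Fix $b_0$ and $\eps\in(0,1/2]$ so small that $C_1b_0+2\eps(1+C_1b_0)\le c/12$.

\medskip
{\bf Step 3:} we build the flow. Suppose that $\Theta^1,\dots,\Theta^{n-1}$ are flows in the unit ball of a finite dimensional subspace of $F$. Expanding in a basis of that subspace, we find $B_n<\infty$ such that
\[
\Big\|\Big\langle\sum_{m<n}\eps^m\Theta^m,\sZ^\alpha[\eta]\Big\rangle\Big\|_2\le B_n
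\]
for all $\alpha$ and all $F^*$--valued $\eta$ of finite dimensional range with $|\eta|\le1$. By Step 1, choose $V_n\subset F^*$ such that $\kappa_n:=\eps^nK(V_n)\ge\max(n,24B_n/c)$. Let $\eta_n$ be given by Lemma \ref{lem:extremal}.

There is a finite subset of the unit ball of $F$ that norms $V_n$ up to a factor $2$. Select from it a predictable $\vartheta$ with $\langle\vartheta,\bZ[\eta_n]\rangle\ge|\bZ[\eta_n]|/2$, and extend $\vartheta$ by $0$ to negative times. Let $\Theta^n$ be its moving average over a short interval of the past. This is a finite dimensional flow in the unit ball, with a deterministic Lipschitz constant. If the interval is short enough, then
\[
z_n:=K(V_n)^{-1}\langle\Theta^n,\bZ[\eta_n]\rangle\quad\text{satisfies}\quad|z_n|\le1\ \text{ and }\ \|z_n\|_1\ge c.
\]

The flow $\Theta:=\sum_{m\ge1}\eps^m\Theta^m$ lies in the unit ball and has a deterministic modulus of continuity, so it satisfies \eqref{eq:uc}. The families $\xi_n(s):=\langle\Theta_s,\eta_n\rangle$ are elementary, and $\Lambda^\alpha[\xi_n]=\langle\Theta,\sZ^\alpha[\eta_n]\rangle$. We separate the terms $m<n$, $m=n$ and $m>n$, and use \eqref{eq:feedback}. This gives
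\[
\big\|\kappa_n^{-1}\Lambda^\alpha[\xi_n]-z_n\big\|_{3/2}\le\frac{B_n}{\kappa_n}+C_1b_0+2\eps(1+C_1b_0)\le\frac c8 .
\]
By Proposition \ref{prop:hump}, some problem with $\xi(s)=\langle\Theta_s,\sum_n\lambda_n\eta_n\rangle$ has no equilibrium. It is a problem with tastes in $F$.
\end{proof}

\subsection{State dependence below the threshold}\label{sec:holder}

\begin{proof}[Proof of Theorem \ref{thm:state}$(ii)$]
Take $d=n$, $X=W$ and $b_0=1$. Let $p:=\min(n,2)$, and let $\bar x$ denote the first $p$ coordinates of $x\in\R^n$. Fix $\gamma\in(2\beta,p)$ and a non--zero $\chi\in C_c^\infty((0,1)^p)$ with $0\le\chi\le1$. For $N\ge2$ and $i\in\{0,\dots,N-1\}^p$, let $Q_i:=N^{-1}(i+(0,1)^p)$. The time spent by $\bar W$ in one of these cells is controlled by
\[
o_N:=\sup_{x,i}\E\int_0^1\1_{Q_i}(x+\bar W_r)\d r\le\int_0^1\min(1,N^{-p}r^{-p/2})\d r\le CN^{-p}\log N .
\]
Let $\tau_i$ be the first time, capped at $1$, at which $N^{\gamma/2}\int_0^\cdot\1_{Q_i}(\bar W_r)\d W^1_r$ reaches $\pm1$. Let $M_i$ be the value of this integral at $\tau_i$. Define
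\[
\Phi_N(x):=c_\chi N^{-\beta}\sum_i\chi(N\bar x-i)M_i,\qquad\kappa_N:=c_\chi N^{\gamma/2-\beta},\qquad z_N(r):=\sum_i\chi(N\bar W_r-i)\1_{\{r\le\tau_i\}}.
\]
The bumps have disjoint supports and $\beta<1$. Hence $|z_N|\le1$, and $|\Phi_N|_{C^\beta_b}\le1$ for a suitable $c_\chi>0$ that does not depend on $N$. The family $\xi_N(s):=\Phi_N(W_s)$ is elementary, and $\kappa_N\to\infty$.

We first bound $z_N$ from below. We have $\sum_i\P[\tau_i<1]\le\sum_i\E M_i^2\le N^\gamma$. By the strong Markov property,
\[
\|z_N\|_1\ge\E\int_0^1\sum_i\chi(N\bar W_r-i)\d r-o_NN^\gamma\ \underset{N\to\infty}{\longrightarrow}\ \Big(\int\chi\Big)\int_0^1\P\big[\bar W_r\in[0,1]^p\big]\d r>0.
\]

Next, let $\alpha$ be any strategy, and set $S_i:=\int_0^{\tau_i}\1_{Q_i}(\bar W_r)\alpha_r\d r$. Since $\d W^1=\d W^{\alpha,1}+\alpha\,\d r$,
\[
\sZ^\alpha[M_i]=N^{\gamma/2}\big(\1_{Q_i}(\bar W)\1_{[0,\tau_i]}+\sZ^\alpha[S_i]\big).
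\]
We have $\|\1_{Q_i}(\bar W)\|_*^2\le o_N$. The equivalence of BMO norms, and \eqref{eq:energy} under $\P^\alpha$, give
\[
\E^\alpha_t\big|S_i-\E^\alpha_tS_i\big|^2\le\E^\alpha_t\Big(\int_t^1\1_{Q_i}(\bar W_r)\d r\Big)^2\le Co_N^2 .
\]
Hence $\|\sZ^\alpha[S_i]\|_*\le Co_N$. Using the disjoint supports once more,
\[
\big\|\kappa_N^{-1}\Lambda^\alpha[\xi_N]-z_N\big\|_2^2\le\sum_i\|\sZ^\alpha[S_i]\|_2^2\le CN^{p}o_N^2\le CN^{-p}\log^2N,
\]
uniformly in $\alpha$. Thus \eqref{eq:blocks} holds, for some $c>0$ and all large $N$. Proposition \ref{prop:hump} provides $\Phi=\sum_N\lambda_N\Phi_N$, with $|\Phi|_{C^\beta_b}\le1$, for which no equilibrium exists.
\end{proof}

\end{document}
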